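# Inseparable base change and sharp bounds for the singularities of general fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine the Patakfalvi–Waldron formula for the canonical divisor under inseparable base change, and extend its consequences for general fibres. A regular projective surface with nef anticanonical divisor is geometrically normal for p ≥ 13 and smooth for p ≥ 23. Both bounds are optimal, and the first answers a question of Wang and Zhang. A regular Fano threefold of Picard number one is geometrically normal for p ≥ 11.

## 1. Introduction

Let k be a field of characteristic p > 0, and let X be a normal variety over k with k algebraically closed in K(X). Put

$$X_i=(X\otimes_k k^{1/p^i})_{\rm red}^\nu,\qquad Y=(X\otimes_k\bar k)_{\rm red}^\nu ,$$

where ν denotes normalization. Let $\phi_i:Y\to X_i$ be the natural maps and $\phi=\phi_0$. The *Frobenius length* ℓ is the least i such that $X_i$ is geometrically normal.

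### Previous results

**The formula.** Generalizing Tate's genus change formula, Patakfalvi and Waldron [PW, Theorems 1.1, 1.2] proved that $K_Y+(p-1)C\sim\phi^*K_X$ for an effective Weil divisor C. If X is proper and geometrically reduced, (p−1)C can be taken to be the conductor. Ji and Waldron [JW] described the fixed and movable parts of C. Tanaka [T2] showed that for proper X, C can be taken to be a sum of at least ℓ nonzero effective divisors.

**Surfaces.** Normal Gorenstein del Pezzo surfaces are geometrically normal for p ≥ 5 [PW, Theorem 1.5]. Regular ones are smooth for p ≥ 11 [PW, BT].

Wang and Zhang [WZ] proved that regular projective surfaces with −K nef are geometrically integral for p ≥ 7. They asked whether such surfaces are geometrically normal for all p greater than some $N_2$ [WZ, Question 1.1 (Q2)], and showed that $N_2\ge7$ if it exists. The geometrically non-normal surfaces with K ≡ 0 are studied further in [CWZ].

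**Threefolds.** For generic fibres of Mori fibre spaces of relative dimension n and p > 2n+1, [JW] gives a structure theorem for geometric non-reducedness. I know of no earlier bound on p that forces geometric normality, or even geometric reducedness, when n = 3.

### New results

Suppose $[k:k^p]<\infty$, and write $\Omega_X=\Omega_{X/\mathbb F_p}$. Choose a maximal family $t_1,\dots,t_r\in k$ that is p-independent in K(X). The divisorial zero locus J of the form $dt_1\wedge\dots\wedge dt_r$ is a *Jacobian divisor* of X. Different choices give proportional forms, so all Jacobian divisors are linearly equivalent. If X is geometrically reduced, the $t_j$ form a p-basis of k and J is unique.

**Theorem A.** *Let $J_i$ be a Jacobian divisor of $X_i$ over $k^{1/p^i}$, and put $C_{i+1}=\frac1p\phi_i^*J_i$.*

1. *The $C_i$ are effective integral divisors lying over the non-smooth locus of X, and*
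$$K_Y+B\sim\phi^*K_X,\qquad B:=(p-1)(C_1+\dots+C_\ell).$$
*If X is proper or geometrically reduced, then $C_1,\dots,C_\ell$ are nonzero.*
2. *If X is geometrically reduced, then B is the conductor divisor and $C_i\ge pC_{i+1}$. Consequently*
$$B=(p-1)B_1+(p^2-1)B_2+\dots+(p^\ell-1)B_\ell$$
*with $B_i$ effective and integral, and $B_\ell\ne0$ if ℓ > 0.*

Part (1) is an explicit form of the results of [PW, JW, T2]. Part (2) replaces growth that is linear in ℓ by exponential growth. For curves the inequality is due to Hilario and Stöhr [HS]. It is sharp: for odd p, the curve $y^2=x^{p^\ell}+t$ over $\mathbb F_p(t)$ has Frobenius length ℓ and conductor of degree $p^\ell-1$.

The main new results show that B vanishes in two cases where this was open.

**Theorem B.** *Let S be a projective surface with canonical singularities over any field k of characteristic p. Assume $H^0(S,\mathcal O_S)=k$ and $-K_S$ is nef.*

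1. *If p ≥ 13, then $S_{\bar k}$ is normal and has canonical singularities.*
2. *If p ≥ 23 and S is regular, then S is smooth.*
3. *Both bounds are optimal. There are regular such surfaces with $K_S\equiv0$ that are not geometrically normal for p = 11, and not smooth for p = 19.*

So $N_2$ exists, and its optimal value is 11.

**Theorem C.** *Let X be a regular projective threefold over any field k of characteristic p ≥ 11. Assume $H^0(X,\mathcal O_X)=k$, $\rho(X)=1$ and $-K_X$ is ample. Then X is geometrically normal.*

I do not claim that the bound in Theorem C is optimal.

These theorems apply to generic fibres of fibrations over an algebraically closed field. A projective fibration of relative dimension 2 with terminal total space and relatively nef −K has canonical general fibres for p ≥ 13, and smooth general fibres for p ≥ 23. A Mori fibre space of relative dimension 3 with smooth total space has normal general fibres for p ≥ 11.

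The idea of Theorems B and C is as follows. Adjunction forces a component of J to have very mild singularities. On this component some $t\in k\setminus k^p$ becomes a p-th power. The logarithmic residues of dt then contradict the ampleness of the component.

### Conventions and standard facts

The hypotheses of Theorems B and C descend to a finitely generated subfield, and the conclusions ascend. So we assume $[k:k^p]<\infty$ throughout. We use the basic theory of excellent surfaces as in [Ko]. In particular, canonical surface singularities are rational, Gorenstein and ℚ-factorial. We also use two standard facts.

**(F1)** [Ko, 2.35, 3.36, 4.5] Let C be a reduced divisor on a normal variety Y with $K_Y+C$ ℚ-Cartier. Then $(K_Y+C)|_{C^\nu}=K_{C^\nu}+{\rm Diff}$. Every nonzero coefficient of Diff is at least 1/2. The coefficient at a codimension one point is zero only if Y is regular at its image.

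**(F2)** Let D be a reduced curve on a regular excellent surface. Let $P\in D^\nu$ be a closed point lying over x, and let $c_P$ be the coefficient of the conductor at P. Let $\mu_y$ be the multiplicity of the strict transform of D at a point y equal or infinitely near to x. Adjunction on successive blow-ups gives

$$c_P=\sum_{y\text{ on the branch }P}(\mu_y-1)\,{\rm ord}_P(\mathfrak m_y),\qquad \mu_y=\sum_{P\mapsto y}{\rm ord}_P(\mathfrak m_y)\,[\kappa(P):\kappa(y)].$$

In particular $[\kappa(P):\kappa(x)]\le\mu_x\le c_P+1$.

## 2. Proof of Theorem A

Put K = K(X) and $s_j=t_j^{1/p}$. By maximality $k\subset K^p(t_1,\dots,t_r)$, so $K(X_1)=K(s_1,\dots,s_r)$. Since $K(X_1)\subset K^{1/p}$, the field $k^{1/p}$ is algebraically closed in $K(X_1)$. The argument below can therefore be iterated.

**The formula.** Let $\psi:X_1\to X$ be the natural map. We work in codimension one, where both schemes are regular. There $\Omega_X$ and $\Omega_{X_1}$ are locally free of the same rank, and their determinants are the canonical sheaves.

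A finite height one extension of regular local rings has a p-basis [KN]. So locally $\mathcal O_{X_1}=\mathcal O_X[z_1,\dots,z_r]/(z_j^p-a_j)$. Hence $\mathcal Q=\Omega_{X_1/X}$ is free on the $dz_j$, and

$$\Omega_{X_1}\cong\mathcal Q\oplus\psi^*\Omega_X/(da_1,\dots,da_r).$$

Comparing ranks, the $da_j$ are a basis of a subbundle. This gives the well-known exact sequence of vector bundles (cf. [Ek])

$$0\to {\rm Fr}^*\mathcal Q\to\psi^*\Omega_X\to\Omega_{X_1}\to\mathcal Q\to0,\qquad {\rm Fr}^*(dz)\mapsto\psi^*d(z^p).\tag{2.1}$$

Let C′ be the divisor of the nonzero section $ds_1\wedge\dots\wedge ds_r$ of $\det\mathcal Q$. The first map of (2.1) sends ${\rm Fr}^*ds_j$ to $\psi^*dt_j$, so $\psi^*J_0=pC'$. Taking determinants gives $K_{X_1}+(p-1)C'\sim\psi^*K_X$. Iterating proves the formula in (1).

On the smooth locus, $\Omega_k\otimes\mathcal O_X$ is a subbundle of $\Omega_X$. So all the $J_i$ are zero over that locus.

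**Nonvanishing.** Suppose $J_0=0$. If X is geometrically reduced, then $\Omega_{X/k}$ is locally free of rank dim X in codimension one. By Serre's criterion X is geometrically normal.

Suppose instead that X is proper. Extend the $t_j$ to a p-basis of K, and let $\partial_j$ be the derivation dual to $t_j$. For $t\in k$ we have $dt=\sum\partial_j(t)\,dt_j$. Since $J_0=0$, each $\partial_j(t)$ is regular in codimension one, and so lies in k.

Write $t=\sum c_\alpha t_1^{\alpha_1}\cdots t_r^{\alpha_r}$ with $c_\alpha\in K^p$ and $0\le\alpha_j<p$. Each $c_\alpha$ is obtained from t by applying a polynomial in the $t_j$ and $\partial_j$. Hence $c_\alpha\in k\cap K^p=k^p$. So the $t_j$ are a p-basis of k, the extension K/k is separable, and we are in the previous case.

Applying this to each $X_i$ finishes the proof of (1).

**Part (2).** Let $x_1,\dots,x_n$ be a separating transcendence basis of K/k. Then $(dt_j,dx_i)$ is a basis of $\Omega_K$, and $(ds_j,dx_i)$ is a basis of $\Omega_{K(X_1)}$. Computing the determinant of (2.1) in these bases and iterating, we get an equality of divisors

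$${\rm div}_Y(\omega)+B=\phi^*{\rm div}_X(\omega)\qquad\text{for all }0\ne\omega\in\Omega^n_{K/k}.\tag{2.2}$$

By duality this says that B is the conductor divisor.

The $s_j$ form a p-basis of $k^{1/p}$. So the section $ds_1\wedge\dots\wedge ds_r$ of $\Omega^r_{X_1}$ vanishes along $J_1$. Its image in $\det\mathcal Q$ has divisor C′. Hence $C'\ge J_1$, which means $C_1\ge pC_2$. In the same way $C_i\ge pC_{i+1}$ for all i. The divisors $B_i=C_i-pC_{i+1}$ give the stated decomposition. ∎

## 3. Residues of dt

Let W be a regular, integral, F-finite scheme. Let $t\in H^0(W,\mathcal O_W)$ be a function that is not a p-th power in K(W). For a prime divisor E put

$$m(E)=\max_{a\in K(W)}v_E(t-a^p)\ge0.$$

This is finite because dt ≠ 0. It is positive exactly when t is a p-th power in κ(E). The construction is analogous to Kato's refined Swan conductor.

Write $t=a^p+\pi^mu$, where m = m(E), π is a local equation of E, and u is a unit of $\mathcal O_{W,E}$. Then

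$$dt=\pi^m\Big(mu\,\frac{d\pi}{\pi}+du\Big).\tag{3.1}$$

If p ∤ m, the bracket has nonzero residue along E. If p | m, then $\bar u\notin\kappa(E)^p$ by maximality, and the bracket restricts to $d\bar u\ne0$. So m(E) is exactly the order of vanishing of dt as a section of $\Omega_W(\log E)$. In particular it is unchanged by étale localization.

For a component E of a simple normal crossing (snc) curve Δ, let ν(E) be the number of crossing points on E. Let ν′(E) be the number of those at which the other component E′ satisfies p ∤ m(E′).

**Lemma 3.1.** *Let dim W = 2, let Δ be an snc divisor, and put $M=\sum_{E\subset\Delta}m(E)E$. Let E be a component of Δ.*

1. *If p ∤ m(E), the residue of dt is a nonzero section of $\mathcal O_E(-M)$.*
2. *Suppose $E\cong\mathbb P^1_\kappa$, its crossing points are κ-rational, and $\deg_\kappa M|_E>0$. Then p | m(E) and $\deg_\kappa M|_E\le\nu'(E)-2$.*

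*Proof.* The form dt is a section of the vector bundle $\Omega_W(\log\Delta)(-M)$, since this can be checked in codimension one. With (3.1), this gives (1).

In (2), part (1) shows that p | m(E). The residue is then zero, so dt restricts to a nonzero section η of $\Omega_E(\log\sum P)(-M)$, where P runs over the crossing points. The subsheaf $\Omega_\kappa\otimes\mathcal O_E(-M)$ has no nonzero sections. So η has nonzero image η′ in the line bundle $\Omega_{E/\kappa}(\sum P)(-M)$, which has degree $\nu(E)-2-\deg M|_E$.

Let P be a crossing point with a component E′ such that p | m(E′). Take local equations π of E and y of E′ at P. Then $\eta'=\pi^m\,d_{E/\kappa}\bar u$ with $\bar u\in\kappa((y))$. The coefficient of $y^{m(E')}dy/y$ in this derivative is zero, so η′ vanishes at P. Thus η′ has at least ν(E) − ν′(E) zeros, which proves (2). ∎

Call a component V of Δ *branching* if ν(V) ≥ 3. A *twig* at V is a chain $E_1,\dots,E_l$ in which $E_1$ meets V, $\nu(E_j)=2$ for j < l, and $\nu(E_l)=1$. Its *determinant* is $\det(-E_i\cdot E_j)$. The next proof uses the familiar peeling of twigs from the theory of open surfaces.

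**Proposition 3.2.** *Let W be a regular projective surface with $H^0(W,\mathcal O_W)=k$, and let k′/k be finite and purely inseparable. Let Δ be a connected snc curve whose components are isomorphic to $\mathbb P^1_{k'}$ and cross at k′-rational points. Count intersection numbers over k′. Assume:*

* *(a) Δ is not negative semidefinite, but Δ − V is negative semidefinite for every branching V;*
* *(b) every twig is negative definite, with determinant prime to p;*
* *(c) $K_W+\Delta\equiv A$ for a divisor A supported on Δ whose coefficient $A_V$ is less than p for every branching V.*

*Then k′ = k.*

*Proof.* Otherwise choose $t\in k\setminus k^p$ with $t^{1/p}\in k'$. Then $t\notin K(W)^p$, and m(E) > 0 for every component E of Δ.

If M·E ≤ 0 for all E, then Δ is negative semidefinite by Zariski's lemma. So $M\cdot V_0>0$ for some component $V_0$. By Lemma 3.1, $V_0$ is branching and $m(V_0)\ge p$. The lemma also gives M·E ≤ 0 for every non-branching E. By adjunction, A·E = ν(E) − 2 for all E.

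*Peeling.* Let T be a twig at V, with determinant $a_T$. Let $V_T$ be the ℚ-divisor on T such that $V+V_T$ is orthogonal to every component of T. Its coefficients are positive. They equal $1/a_T$ at $E_l$ and $a'_T/a_T$ at $E_1$, for an integer $a'_T$. Put $V^*=V+\sum_TV_T$, summing over the twigs at V. Then

$$A\cdot V^*=\nu(V)-2-\sum_T\frac1{a_T}.$$

We claim that

$$M\cdot V^*\le\max(0,A\cdot V^*).\tag{3.2}$$

We have $M\cdot V_T\le0$, so this is clear if M·V ≤ 0. Suppose M·V > 0, so that p | m(V). Note that

$$a_T\,(M\cdot V_T)=a_T'\,m(V)-a_T\,m(E_1).$$

If $p\nmid m(E_1)$, this integer is nonzero modulo p by (b), so $M\cdot V_T\le-1/a_T$. If $p\mid m(E_1)$, the twig T contributes 1 to ν(V) − ν′(V). Since M·V ≤ ν′(V) − 2, inequality (3.2) follows.

In fact $M\cdot V^*\le A\cdot V^*$ for every branching V. If V has at most ν(V) − 1 twigs, then $A\cdot V^*\ge(\nu(V)-3)/2\ge0$ provided each $a_T\ge2$. **We include the condition $a_T\ge2$ in hypothesis (b).** It holds whenever the twig components have self-intersection at most −2, as they do in every application below. If V has ν(V) twigs, then Δ consists of V and its twigs. Then (a) gives $M\cdot V^*=m(V)(V^*)^2>0$, and (3.2) again gives the claim.

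*A test divisor.* There is an effective ℚ-divisor L supported on Δ with $L\cdot V_0>0$ and L·E = 0 for all other components E. If $\Delta-V_0$ is negative definite, add to $V_0$ the effective divisor that makes it orthogonal to $\Delta-V_0$. Then $L\cdot V_0=L^2>0$ by (a). Otherwise take the positive null vector of a degenerate connected component of $\Delta-V_0$.

Since L is orthogonal to all twigs, it is a nonnegative combination of the divisors $V^*$ and of components with ν = 2. Hence M·L ≤ A·L. This says $m(V_0)\le A_{V_0}<p$, a contradiction. ∎

## 4. Geometric normality of surfaces

Let p ≥ 13. We may assume k is separably closed. Then Y → S is a purely inseparable homeomorphism, and every divisor on Y has a multiple pulled back from S. So Y is ℚ-factorial, with the same Picard number as S. A divisor on S is semiample if its pullback to Y is.

Suppose S satisfies the hypotheses of Theorem B but is not geometrically normal, and choose such an S with ρ(S) minimal. By Theorem A, B ≠ 0.

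### Step 1. Reduction to ρ = 1 and K ≡ 0

Choose an extremal ray R of $\overline{NE}(Y)$ with B·R > 0. Then $K_Y\cdot R<0$. Negative extremal rays of ℚ-factorial surfaces can be contracted [T1]. By the remarks above, the contraction descends to g : S → S′.

Suppose g is birational, contracting a curve E. Since $K_S\cdot E\le0$, the surface S′ is canonical, and $-K_{S'}$ is nef. Since B·R > 0 and E² < 0, some component of B does not lie over E. So S′ is non-smooth along a curve, contradicting minimality.

Suppose S′ is a curve. The generic fibre is regular with deg K ≤ 0, so it is smooth by Theorem A. Let γ ≤ 1 be its genus. Let G ⊂ Y be the reduced preimage of a general closed fibre. It is a purely inseparable cover, of some degree q, of the corresponding geometric fibre. Since G² = 0,

$$K_Y\cdot G\ge2\gamma-2\ge q(2\gamma-2)=\phi^*K_S\cdot G.$$

This contradicts B·R > 0.

So ρ(S) = 1. By [PW, Theorem 1.5], $-K_S$ is not ample. Hence $K_S\equiv0$.

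From now on call this surface $S_0$, and let $\pi:S\to S_0$ be its minimal resolution. Then $K_S\equiv0$.

### Step 2. A curve of small degree

Let $\Gamma_0$ be a component of a Jacobian divisor of $S_0$. Write $\phi^*\Gamma_0=eC$ with C prime, and let c ≥ 1 be the coefficient of C in $C_1$. By Theorem A, e ≤ pc and B − C ≥ (p−2)cC. Since ρ(Y) = 1, (F1) gives

$$\deg K_{C^\nu}+\deg{\rm Diff}=(C-B)\cdot C\le-(p-2)\,c\,C^2<0.$$

So $C^\nu\cong\mathbb P^1$. If Diff = 0, then C is Cartier and C² ≥ 1, which gives p − 2 ≤ 2. Hence deg Diff ≥ 1/2, and

$$\phi^*\Gamma_0\cdot C=eC^2\le\frac{3p}{2(p-2)}<2.\tag{4.1}$$

Let Γ ⊂ S be the strict transform of $\Gamma_0$. Put $k'=H^0(\Gamma^\nu,\mathcal O)$ and $\bar\Gamma=(\Gamma_{\bar k})^\nu_{\rm red}$. Since $C^\nu$ dominates $\bar\Gamma$, we have $\bar\Gamma\cong\mathbb P^1$, and $\Gamma_0$ has degree less than 2 on $\bar\Gamma$.

Let 𝔠 be the conductor of $\Gamma^\nu\to\Gamma$, and let B′ be the divisor of Theorem A for $\Gamma^\nu/k'$. Taking degrees on $\bar\Gamma$, adjunction gives

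$$-2+\deg B'+\deg\mathfrak c=\deg\Gamma|_{\bar\Gamma}\le\deg\Gamma_0|_{\bar\Gamma}<2.$$

Since p − 1 divides B′, we get B′ = 0. Therefore $\Gamma^\nu\cong\mathbb P^1_{k'}$ and $\deg_{k'}\mathfrak c\le3$.

Moreover **k′ ≠ k**. Otherwise $\Gamma_0$ would contain a k-rational regular point of $S_0$. Such a point is smooth, so it does not lie on a Jacobian divisor.

Every finite extension of k is purely inseparable, so any extension of degree less than p between such fields is trivial. By (F2), all singular points of Γ and all points on Γ infinitely near to them have residue field k′. Hence $\deg\mathfrak c=\sum\mu_y(\mu_y-1)$.

Divide all intersection numbers on S by [k′ : k]. There are then two possibilities:

* Γ is regular and Γ² = −2;
* Γ has exactly one singular point, a node or an ordinary cusp, and Γ² = 0.

### Step 3. The configuration around Γ

Let Z be the support of $\pi^*\Gamma_0$. It is connected and not negative semidefinite. For every π-exceptional ℚ-divisor N,

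$$(\Gamma+N)^2\le(\pi^*\Gamma_0)^2<2.\tag{4.2}$$

Each exceptional curve E is an integral conic over the separably closed field $k_E=H^0(E,\mathcal O_E)$. So $E\cong\mathbb P^1_{k_E}$, with normal bundle $\mathcal O(-2)$.

Suppose E meets Γ. Put $\alpha=\deg_{k_E}\Gamma|_E$ and $\beta=\deg_{k'}E|_{\Gamma^\nu}$. Then

$$\big(\Gamma+\tfrac\alpha2E\big)^2=\Gamma^2+\tfrac{\alpha\beta}2,$$

so αβ < 8 by (4.2). An intersection point has degree at most α over $k_E$ and at most β over k′. Both degrees are less than p, so its residue field equals both $k_E$ and k′.

The same argument applies to two exceptional curves that meet, where negative definiteness gives αβ < 4. So every exceptional component of Z is a $\mathbb P^1_{k'}$ of square −2, and all intersection points are k′-rational.

### Step 4. The contradiction

*Suppose Z is snc.* Take W = S, and let Δ ⊂ Z be a minimal subconfiguration that is not negative semidefinite. It is connected. Conditions (a) and (c) of Proposition 3.2 hold, with A = Δ.

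Suppose a twig had length at least 7. Deleting its last curve leaves a finite or affine Dynkin diagram with a branching vertex and a twig of length at least 6. This diagram must be $D_n$. Then Δ is $D_{n+1}$, which is negative definite, a contradiction. So all twig determinants lie between 2 and 7, and (b) holds.

*Suppose Z is not snc.* Then Γ is singular, or two components are tangent, or three components pass through one point. Let F be Γ in the first case, and otherwise the sum of the components involved.

Then F² ≥ 0, so F contains Γ. Since F² is even, (4.2) gives F² = 0. So F has Kodaira type I₁, II, III or IV. Some other component G of Z meets F. By (4.2), (F+G)² = 2F·G − 2 < 2, so F·G = 1.

Let W → S be the minimal embedded resolution of F + G. Let Δ be the reduced total transform, and put $A=K_{W/S}+\Delta$. There is exactly one branching component V. In the table, a twig is listed by the negatives of its self-intersections.

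| F | V | $A_V$ | twigs | determinants |
|---|---|---|---|---|
| I₁ | strict transform of Γ | 1 | (2) | 2 |
| II | last exceptional curve | 5 | (2), (3), (6,2) | 2, 3, 11 |
| III | last exceptional curve | 3 | (2), (4), (4,2) | 2, 4, 7 |
| IV | the exceptional curve | 2 | (3), (3), (3,2) | 3, 3, 5 |

In each case Δ − V is negative definite. The configuration Δ is not negative semidefinite, since (2F+G)² = 2. As p ≥ 13, conditions (a)–(c) hold.

In both cases Proposition 3.2 gives k′ = k, contradicting Step 2. This proves the normality statement of Theorem B(1). ∎

## 5. Canonical singularities and smoothness

We keep p ≥ 13 and k separably closed.

**Lemma 5.1.** *Let S be a regular surface satisfying the hypotheses of Theorem B, and let $t\in k\setminus k^p$. Then every non-regular point of $S\otimes_kk(t^{1/p})$ has type $A_{p-1}$.*

*Proof.* By Section 4, $\bar S=S_{\bar k}$ is normal. It is also Gorenstein. Let $\pi:\tilde S\to\bar S$ be its minimal resolution. We first show that

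$${\rm length}\ R^1\pi_*\mathcal O_{\tilde S}\le1.\tag{5.1}$$

This is clear if $\bar S$ is canonical. Otherwise $-K_{\tilde S}$ is the sum of a nef divisor and a nonzero effective divisor. So $\tilde S$ is birationally ruled over a curve V.

Every π-exceptional curve is rational. Indeed, its valuation restricts to that of an exceptional curve $\mathbb P^1_\kappa$ on an iterated blow-up of S, and it is purely inseparable over that curve. So if V has positive genus, the ruling factors through $\bar S$.

Whatever the genus, $H^1(\mathcal O_{\bar S})\to H^1(\mathcal O_{\tilde S})$ is therefore surjective. The Leray sequence then embeds $H^0(R^1\pi_*\mathcal O_{\tilde S})$ in $H^2(\mathcal O_{\bar S})$. This has dimension $h^0(K_S)\le1$, because $-K_S$ is nef. This proves (5.1).

By duality, $\pi_*\omega_{\tilde S}$ has colength at most 1 in $\omega_{\bar S}$. So at every closed point of $\bar S$,

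$$\mathfrak m\cdot\omega_{\bar S}\subset\pi_*\omega_{\tilde S}.\tag{5.2}$$

Now let x ∈ S lie under a non-regular point of $S\otimes k(t^{1/p})$. Then x is closed, and $t=a^p+f$ with $a\in\mathcal O_{S,x}$ and $f\in\mathfrak m_x^2$. With $z=t^{1/p}-a$, the singularity is $z^p=f$.

If the quadratic part of f is nondegenerate, then f = uv in suitable formal coordinates. This is an $A_{p-1}$ singularity.

Otherwise there are regular parameters u, v with $f\in(u^2)+\mathfrak m_x^3$. Let E be the divisor given by the monomial valuation with $v_E(u)=3$ and $v_E(v)=2$. It appears on a threefold iterated blow-up S′ of S, with discrepancy 4. Put $n=v_E(f)\ge6$. Since dt = df, the Jacobian divisor of S′ contains (n−1)E.

Let E′ be the divisor over E on $(S'_{\bar k})^\nu$, with ramification index e. Let ω generate $\omega_S$ at x. By (2.2) and Theorem A,

$${\rm ord}_{E'}(z\omega)\le e\Big(\frac np+4-\frac{p-1}{p}(n-1)\Big)\le\frac ep\,(11-p)<0.$$

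But (5.2) says that zω is regular on $\tilde S$ above x. So it has nonnegative order along every divisor over x, a contradiction. ∎

*End of the proof of Theorem B(1).* We show by induction on the degree that $S_{k_1}$ is canonical for every finite extension $k_1/k$.

Suppose this holds for $k_1$, and let $[k_2:k_1]=p$. Let S′ be the minimal resolution of $S_{k_1}$. By Lemma 5.1, $S'\otimes_{k_1}k_2$ is canonical. It is birational and crepant over the normal surface $S_{k_2}$, so $S_{k_2}$ is canonical.

A resolution of $S_{\bar k}$ is defined over some finite extension. Hence $S_{\bar k}$ is canonical. ∎

*Proof of Theorem B(2).* Suppose S is regular but not smooth. Then there are finite extensions $k_1\subset k_2$ of k, with $[k_2:k_1]=p$, such that $S_{k_1}$ is regular and $S_{k_2}$ is not.

By Lemma 5.1, the minimal resolution S″ of $S_{k_2}$ has −K nef and Picard number at least p. By part (1), the same holds for the minimal resolution of $S''\otimes_{k_2}\bar k$.

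A smooth projective surface with K ≡ 0 has $\rho\le b_2\le22$, by the Bombieri–Mumford classification. If −K is nef and not numerically trivial, the surface is birationally ruled of some irregularity q, and ρ = 10 − 8q − K² ≤ 10. Hence p ≤ 22. ∎

## 6. Proof of Theorem C

Suppose X is not geometrically normal. Let H be an ample generator of the group of Cartier divisors modulo numerical equivalence. Write $-K_X\equiv aH$ and $J_0\equiv jH$, with a and j positive integers. Let D be a prime component of $J_0$.

### Step 1. Numerical invariants

Let C be the reduced preimage of D in Y. Both C and B are pullbacks of ℚ-divisors on X. We have $C\le C_1\equiv(j/p)H$, so C ≡ εH with 0 < ε ≤ j/p. Also B − C ≡ γH, where

$$\gamma\ge\frac{p-2}{p}\,j\ge(p-2)\varepsilon .$$

Let Σ be the normalization of any component of C, and put $h=(H|_\Sigma)^2$. By (F1),

$$K_\Sigma+{\rm Diff}\equiv-(a+\gamma)H.$$

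In particular $(K_\Sigma+H)\cdot H<0$.

We claim that $(K_\Sigma+H)\cdot H\ge-2$. The argument is Reid's [Re]. Resolve Σ and contract H-trivial (−1)-curves until none is left. This does not change (K+H)·H. The resulting surface has a (K+H)-negative extremal ray, which cannot be spanned by a (−1)-curve. So it is either ℙ² with H of degree 1 or 2, or a ℙ¹-bundle over a curve of genus q with H of degree 1 on the fibres. Then (K+H)·H equals −2 or 2q − 2, as claimed.

Therefore

$$(a-1+\gamma)h+{\rm Diff}\cdot H\le2.$$

If Diff = 0, then $C|_\Sigma$ is represented by an integral Weil divisor, so εh ≥ 1. This gives γh ≥ p − 2, which is impossible. So Diff·H ≥ 1/2, and

$$\big(a-1+\tfrac9{11}j\big)h\le\tfrac32 .$$

This forces a = j = h = 1. Thus

$$D=J_0\equiv H\equiv-K_X,\qquad -K_\Sigma\cdot H\le3.$$

### Step 2. The field of constants of D

Replace k by its separable closure. Then $D=\sum D_i$ is reduced and ample, and it is still a Jacobian divisor. Put $k_i=H^0(D_i^\nu,\mathcal O)$.

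Since h = 1, the surface Σ lying over $D_i$ maps birationally to $(D_i\otimes\bar k)_{\rm red}$, so it is the normalization of that surface. Let $\mathfrak c_i$ be the conductor of D on $D_i^\nu$, and let B′ be the divisor of Theorem A for $D_i^\nu/k_i$.

Since $K_X+D\equiv0$, we have $B'+\mathfrak c_i|_\Sigma\equiv-K_\Sigma$. This has degree at most 3, so B′ = 0. Hence $D_i^\nu$ is geometrically normal over $k_i$, and

$$\sum_{P\subset D_i^\nu}c_P\deg P\le3.\tag{6.1}$$

Here P runs over the prime divisors, and deg P is the H-degree over $k_i$.

Let P be a component of $\mathfrak c_i$, and let x ∈ X be the image of its generic point. Since deg P < p, the field $k_i$ is algebraically closed in κ(P). By (F2), κ(P)/κ(x) has degree at most 4, so it is separable. Since $k_i/k$ is purely inseparable, $k_i\subset\kappa(x)$. So $k_i$ is the algebraic closure of k in κ(x).

The divisor D is connected, and components that meet do so along curves. Hence all the $k_i$ equal one field k′. As in Section 4, k′ ≠ k, because a k-point of D would be a smooth point of X.

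Choose $t\in k\setminus k^p$ with $t^{1/p}\in k'$. Number the components so that $m=m(D_0)\ge1$ is the least of the $m(D_i)$. By (3.1), a Jacobian divisor formed with $t_1=t$ contains (m−1)D. It is linearly equivalent to D, so m ≤ 2.

In particular p ∤ m. The residue of dt along $D_0$ is therefore a nonzero rational section σ of $\mathcal O(-mD)|_{D_0^\nu}$, and

$$\sum_{P\subset D_0^\nu}{\rm ord}_P(\sigma)\deg P=-m.\tag{6.2}$$

### Step 3. The poles of σ

Fix $P\subset D_0^\nu$, with image point x. If D is regular at x, then ${\rm ord}_P\sigma\ge0$ by Lemma 3.1(1).

Otherwise $t\in\kappa(x)^p$. Pass to the strict henselization of $\mathcal O_{X,x}$. Every branch of D then has trivial residue extension and conductor coefficient at most 3. By (F2), the possibilities are as follows. The last column lists the multiplicities $v_E(D)$ of the exceptional curves of the minimal embedded resolution.

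| Singularity of D | $v_E(D)$ |
|---|---|
| node | none |
| ordinary cusp | 2, 3, 6 |
| two regular branches with contact 2 | 2, 4 |
| two regular branches with contact 3 | 2, 4, 6 |
| ordinary triple point | 3 |
| three regular branches with contacts 2, 1, 1 | 3, 5 |
| ordinary quadruple point | 4 |

So $v_E(D)\le6$. If equality holds, then E meets every branch and $c_P\ge2$.

For each component E of the total transform put $n_E=m(E)-m\,v_E(D)$, and let $N=\sum n_EE$. On strict transforms $n_E\ge0$. By Lemma 3.1(1), ${\rm ord}_P\sigma\ge n_{E_P}$, where $E_P$ is the component meeting the branch P.

Suppose some $n_E$ is negative. Write $N=N_+-N_-$ with $N_\pm$ effective and without common components. Then $N_-$ is exceptional and nonzero, so $N\cdot N_->0$. Hence some exceptional E has $n_E<0$ and M·E = N·E > 0.

By Lemma 3.1(1), p | m(E). Also m(E) > 0, because $t\in\kappa(x)^p$. Therefore

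$$11\le p\le m(E)<m\,v_E(D)\le12.$$

This forces m = 2, $v_E(D)=6$ and $n_E=-1$. Then $E=E_P$, so ${\rm ord}_P\sigma\ge-1$, and $c_P\ge2$.

So if m = 1, then σ has no poles. If m = 2, its polar divisor has degree at most 1 by (6.1). Both conclusions contradict (6.2). ∎

## 7. Sharpness: proof of Theorem B(3)

Let $k=\bar{\mathbb F}_p(t)$ and k′ = k(s), where $s^p=t$.

### Characteristic 11

The determinant 11 in the table of Section 4 suggests an example with a cuspidal fibre. We construct one as a quotient.

Let E be the elliptic curve over $\bar{\mathbb F}_{11}$ with j = 0. It is supersingular, so its invariant vector field ∂ satisfies $\partial^p=0$. Near each point of E there is then a local parameter e with ∂e = 1. Indeed, for any local parameter τ one can take $e=\partial^{p-2}(\tau^{p-1})/\partial^{p-1}(\tau^{p-1})$.

Let μ₆ act on E with weight 1 on the invariant differential. By averaging, we may take e to have weight 1 under the stabilizer of the point.

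**An inseparable quotient.** Let $Z=E\times\mathbb P^1_{k'}$, with coordinates x and y = 1/x on the second factor. Let V be the quotient of Z by the derivation

$$\delta=\partial_s+x\,\partial .$$

Where x ≠ ∞ we have $\delta^p=0$ and δs = 1. Near y = 0 we have $(y\delta)^p=0$ and (yδ)e = 1. So $\mathcal O_Z$ is locally free over $\mathcal O_V$, with basis the powers of s or of e. Hence V is a regular projective surface, and $H^0(\mathcal O_V)=k$.

Away from y = 0 we have $V\otimes_kk'=Z$. The fibre of $V\to\mathbb P^1_k$ over x = 0 is $E_k$, and the fibre over y = 0 is $E^{(p)}_{k'}$. At their points coming from $E(\bar{\mathbb F}_{11})$, regular parameters of V are (x, e − sx) and $(y,\ \xi=e^p)$ respectively.

Near y = 0 we have $s-ye\in\mathcal O_V$ and

$$t=(s-ye)^p+y^p\xi.\tag{7.1}$$

So $dt=y^pd\xi$. By Theorem A, $K_V\equiv(-2+10)F=8F$, where F is the class of a fibre over a k-point.

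**A tame quotient.** Let μ₆ act on x with weight 1. Then δ is invariant, so μ₆ acts on V.

In each of the two special fibres there is exactly one orbit with stabilizer $\mu_n$, for each n = 2, 3, 6. The action is free elsewhere. The stabilizers act on the parameters above with weights (1, 1) and (−1, 11). Since 11 ≡ −1 mod 6, they act by scalars.

Blow up these points and take the quotient. The result is a regular surface W, fibred over $\mathbb P^1_k$ by $x^6$. Let f be its fibre class. Each special fibre has the form

$$6G_1+3G_2+2G_3+G_6 .$$

Here $G_n$ is a projective line with normal bundle $\mathcal O(-n)$, defined over k at x = 0 and over k′ at y = 0. The curve $G_1$ meets each of the other three once. The ramification formula gives

$$K_W\equiv\tfrac86f-\sum_{\text{two fibres}}\big(\tfrac13G_3+\tfrac23G_6\big).$$

In both fibres contract $G_1$, $G_2$, $G_3$ in turn. This gives a regular projective surface S, on which each $G_6$ becomes a whole fibre. Hence

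$$K_S\equiv\big(\tfrac43-\tfrac23-\tfrac23\big)f=0.$$

**Non-normality.** Apply (7.1) at the μ₆-fixed point over y = 0. The function s − ye is μ₆-invariant. The function $y^{11}\xi$ has order 12 along the exceptional curve of the blow-up, so it has order 2 along $G_6$.

So t is a p-th power modulo $\mathfrak m^2$ in the discrete valuation ring $\mathcal O_{S,G_6}$. Therefore $S\otimes_kk'$ is not regular along this curve, and S is not geometrically normal.

### Characteristic 19

We twist Kondō's K3 surface with an automorphism of order 19 [Kon]. Consider the Weierstrass surface

$$y^2=x^3+t\,u^7x+u$$

over the projective u-line, with coefficients in $\mathcal O(8)$ and $\mathcal O(12)$. Its canonical class is trivial. Its discriminant is a constant multiple of $u^2(4t^3u^{19}+27)$.

The surface is smooth along the fibre u = 0, and has one $A_1$ point over u = ∞. The polynomial $4t^3u^{19}+27$ is irreducible over k. At the corresponding point the discriminant has order 1, so the surface is regular along that fibre. Over $\bar k$ the order becomes 19, which gives an $A_{18}$ singularity.

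Resolving the $A_1$ point gives a regular surface with K ∼ 0 that is not smooth. ∎
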